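# Time-ordering and the Grossman–Larson product: a proof by one cancellation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebrahimi-Fard and Patras proved that the canonical embedding of the Grossman–Larson algebra into the free Rota–Baxter algebra sends commutative products to pre-time-ordered products. We prove this by an induction whose step is a three-line computation. The argument needs no polarization, coproduct, antipode or Dynkin operator. It works for all forests and over any commutative ring, and it constructs the canonical map along the way. We also prove directly that the map is an embedding in characteristic zero, and we recover the noncommutative Bohnenblust–Spitzer identity.

## 1. Introduction

Let $GL$ be the Grossman–Larson algebra of rooted forests decorated by a set $\mathcal D$. Let $(RB,R)$ be the free Rota–Baxter algebra of weight $\theta$ on $\mathcal D$, over a field of characteristic zero. There is a canonical embedding $\iota$ of the span of the nonempty forests into $RB$. It fixes $\mathcal D$, sends grafting to the Rota–Baxter pre-Lie product, and sends the Grossman–Larson product to the double product. The main theorem of Ebrahimi-Fard and Patras [7, Theorem 9] states that, for $b_1,\dots,b_n\in\mathcal D$,

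$$
\iota(b_1\cdots b_n)=\sum_{\sigma\in S_n}R\bigl(\cdots R(R(b_{\sigma(1)})b_{\sigma(2)})\cdots\bigr)b_{\sigma(n)}. \tag{1}
$$

Numbering in [7] refers to its arXiv version.

### Previous proofs

The proof in [7] polarizes (1) to the case $b_1=\dots=b_n=b$ and expands $b^n$ in iterated pre-Lie powers of $b$. It then recognizes the result as a convolution product in the double Spitzer Hopf algebra. This last step imports the theorem that the Dynkin operator sends iterated Rota–Baxter powers to iterated pre-Lie powers [3, 5]; see also [6].

The shortest proof I know of that imported theorem is due to Novelli and Thibon [10, §2]. It uses the embedding of the free dendriform algebra into free quasi-symmetric functions, together with the known expansion of the noncommutative power sums.

One can also deduce (1) from the forest expansion [7, Theorem 2] and the noncommutative Bohnenblust–Spitzer identity [5, 6, 10]. The difficulty then lies in the latter identity.

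The dendriform version of (1) appears in the survey [8, Theorem 37], where it is attributed to [7]. My comparison is with the arguments described above. I have not been able to compare with the discussion following that statement in [8], or with the journal text of [7].

### What is new

The contribution is the proof in Section 3. We check directly that the right side of (1) is multiplicative, by sorting its terms according to their last factor. The only cancellation is

$$
R(b)a+\bigl(aR(b)+\theta ab-R(b)a\bigr)=aR(b)+\theta ab .
$$

The induction closes because we allow the factors to be arbitrary elements of a pre-Lie algebra. Products of generators and powers of one element are not stable under grafting, but arbitrary products are.

Thus the proof gives (1) for all forests, in every Rota–Baxter algebra, over every commutative ring. Section 4 gives a direct proof of injectivity, which [7] derives from the structure theory of brace and dendriform algebras. Section 5 recovers the other expansions of [7, §§1–3]. Neither section is needed for formula (1), and no result of [7] is used anywhere.

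Sorting by the last letter is the classical recursion for shuffles [12]. A related symmetrization of trees occurs in the theory of brace and dendriform algebras developed by Chapoton and Ronco [1, 13]; see [1, Proposition 4]. We do not use that theory.

## 2. Definitions

Let $K$ be a commutative ring and let $\theta\in K$.

### The Grossman–Larson product

A right pre-Lie algebra is a $K$-module $L$ with a bilinear product $\curvearrowleft$ such that $(x\curvearrowleft y)\curvearrowleft z-x\curvearrowleft(y\curvearrowleft z)$ is symmetric in $y$ and $z$. Let $S(L)=K1\oplus S^+(L)$ be its symmetric algebra. For a monomial $F=x_1\cdots x_n$ with $x_i\in L$, write $F_i$ for the monomial with $x_i$ omitted.

We use the two standard facts that underlie the definitions of $GL$ and $\iota$.

* **Oudom–Guin [11, §2].** The Grossman–Larson product $*$ on $S(L)$ is associative, has unit $1$, and satisfies
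$$
F*y=Fy+\sum_{i=1}^nF_i\,(x_i\curvearrowleft y)\qquad(y\in L). \tag{2}
$$

* **Chapoton–Livernet [2].** The span $\mathcal T$ of the $\mathcal D$-decorated rooted trees is the free pre-Lie algebra on $\mathcal D$. Here $t\curvearrowleft s$ is the sum of the graftings of $s$ on the vertices of $t$.

By definition, $GL=(S(\mathcal T),*)$ and $GL^+=S^+(\mathcal T)$.

In (2), $F*y$ is $Fy$ plus shorter monomials. By induction on length, the products $x_1*\cdots*x_n$ with $n\ge1$ therefore span $S^+(L)$. In other words, $L$ generates the algebra $(S^+(L),*)$.

### Rota–Baxter algebras

Let $A$ be a unital associative $K$-algebra with a linear operator $R$. Put $\widehat R=R+\theta\,\mathrm{id}$ and

$$
a\star b=R(a)b+a\widehat R(b),\qquad a\lhd b=a\widehat R(b)-R(b)a. \tag{3}
$$

These are the products $*_\theta$ and $\lhd_\theta$ of [7]. The pair $(A,R)$ is a Rota–Baxter algebra of weight $\theta$ if

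$$
R(a\star b)=R(a)R(b). \tag{4}
$$

For completeness, we recall why $\star$ is then associative and $\lhd$ is pre-Lie. Adding $\theta(a\star b)$ to (4) gives $\widehat R(a\star b)=\widehat R(a)\widehat R(b)$. So both bracketings of $a\star b\star c$ equal

$$
R(a)R(b)c+R(a)b\widehat R(c)+a\widehat R(b)\widehat R(c).
$$

Also $b\lhd c=b\star c-s$, where $s=R(b)c+R(c)b$. Hence $(a\lhd b)\lhd c-a\lhd(b\lhd c)$ equals

$$
a\lhd s-R(b)a\widehat R(c)-R(c)a\widehat R(b)+\bigl(R(b)R(c)+R(c)R(b)\bigr)a,
$$

which is symmetric in $b$ and $c$.

## 3. The main theorem

**Theorem 1.** *Let $(A,R)$ be a Rota–Baxter algebra, let $L$ be a right pre-Lie algebra, and let $x\mapsto\bar x$ be a pre-Lie morphism $L\to(A,\lhd)$. This map extends uniquely to an algebra morphism $\iota:(S^+(L),*)\to(A,\star)$. For all $x_1,\dots,x_n\in L$,*

$$
\iota(x_1\cdots x_n)=\sum_{\sigma\in S_n}R\bigl(\cdots R(R(\bar x_{\sigma(1)})\bar x_{\sigma(2)})\cdots\bigr)\bar x_{\sigma(n)}. \tag{5}
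$$

**Proof.** The right side of (5) is symmetric and multilinear, so it defines a linear map $T:S^+(L)\to A$. Define a linear map $P:S(L)\to A$ by $P(1)=1$ and $P=R\circ T$ on $S^+(L)$. For $F=x_1\cdots x_n$, sorting by the last factor gives

$$
T(F)=\sum_{i=1}^nP(F_i)\,\bar x_i. \tag{6}
$$

We show by induction on $n\ge1$ that $T(F*y)=T(F)\star\bar y$ for all $y\in L$.

First, $P(F_i*y)=P(F_i)R(\bar y)$. For $n=1$ this is the definition of $P$. For $n>1$ it follows by applying $R$ to the induction hypothesis and using (4).

Now expand $F*y$ by (2) and apply (6). The last factor is $y$, or some $x_i\curvearrowleft y$, or an untouched $x_i$. In the third case, the remaining monomials add up to $F_i*y$. Therefore, using (3) and (6) in the last line,

$$
\begin{aligned}
T(F*y)&=P(F)\,\bar y+\sum_iP(F_i)\,(\bar x_i\lhd\bar y)+\sum_iP(F_i*y)\,\bar x_i\\
&=P(F)\,\bar y+\sum_iP(F_i)\bigl(\bar x_i\lhd\bar y+R(\bar y)\bar x_i\bigr)\\
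&=R(T(F))\,\bar y+T(F)\,\widehat R(\bar y)\;=\;T(F)\star\bar y.
\end{aligned}
$$

This completes the induction. Since $L$ generates $(S^+(L),*)$ and $T(x)=\bar x$, the map $T$ is an algebra morphism, and it is the only one extending $x\mapsto\bar x$. ∎

Take $L=\mathcal T$, $A=RB$, and the unique pre-Lie morphism that fixes $\mathcal D$. Then $\iota$ is the canonical map of [7], and **formula (1) is the case of (5) in which every tree has one vertex.** The empty forest can be included by adjoining a unit to $(A,\star)$.

**Remark.** The same proof works in a dendriform algebra, with $a\star b=a\succ b+a\prec b$ and $a\lhd b=a\prec b-b\succ a$. Read $P(G)a$ as $T(G)\succ a$, with the convention $T(1)\succ a=a$, and read $a\widehat R(b)$ as $a\prec b$. The second line of the computation then uses the axiom $(u\star b)\succ a=u\succ(b\succ a)$. The third uses the axiom $u\succ(a\prec b)=(u\succ a)\prec b$. After exchanging left and right, this is the statement of [8, Theorem 37].

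## 4. The canonical map is an embedding

The statement in [7] calls $\iota$ an embedding, so we prove this too. The only additional input is the standard basis of the free unital Rota–Baxter algebra [4; 9, Chapter 4]:

> $RB$ has a basis of *Rota–Baxter words*. These are defined recursively as the finite, possibly empty, strings of letters $d\in\mathcal D$ and brackets $R(w)$, where $w$ is a Rota–Baxter word and no two brackets are adjacent.

**Proposition 2.** *If $K$ is a field of characteristic zero, then $\iota:GL^+\to RB$ is injective.*

**Proof.** Grade $GL$ by the number of vertices and $RB$ by the total number of letters. The maps $R$ and $\iota$ preserve degree. Both $R$ and $\widehat R$ are injective on $RB$, as one sees by considering the words with the most occurrences of $R$.

Let $P$ be as above. Define $Q$ in the same way, by $Q(1)=1$ and $Q=\widehat R\circ\iota$ on $GL^+$. Then $Q(F*G)=Q(F)Q(G)$.

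For $p\ge1$, let $J_p$ be the span of the words that begin with a bracket of degree at least $p$. By (4), $J_p$ is a right ideal. Also by (4), if $u$ is homogeneous of degree $p$, then $R(u)J_1\subseteq J_{p+1}$.

*Step 1: the leading part of a tree.* Let $B_d(F)$ be the tree obtained by attaching the forest $F$ to a new root decorated by $d$, and extend $B_d$ linearly. We claim that

$$
\iota(B_d(F))\equiv d\,Q(F)\pmod{J_1}\qquad(F\in GL). \tag{7}
$$

This holds for $F=1$. Suppose it holds for $F$, and let $y$ be a tree. By (2), $B_d(F*y)=B_d(F)\curvearrowleft y$. Hence

$$
\iota(B_d(F*y))=\iota(B_d(F))\,Q(y)-R(\iota(y))\,\iota(B_d(F))\equiv d\,Q(F*y)\pmod{J_1}.
$$

Since trees generate $GL$, this proves (7).

*Step 2: a minimal element of the kernel.* Suppose that $X\ne0$ is a homogeneous element of $\ker\iota$ of minimal degree $n$. Then $P$ and $Q$ are injective in each degree less than $n$.

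View $X$ as a polynomial whose variables are trees, and let $\partial_t$ be the partial derivative with respect to $t$. Formula (6) gives

$$
0=\iota(X)=\sum_tP(\partial_tX)\,\iota(t).
$$

Let $m$ be the largest number of vertices of a tree occurring in $X$, and put $p=n-m$. If $t$ has fewer than $m$ vertices, then $\partial_tX$ has degree greater than $p$, so its term lies in $J_{p+1}$. Applying (7) to the remaining terms gives

$$
\sum_{d\in\mathcal D}\sum_FP(\partial_{B_d(F)}X)\;d\;Q(F)\in J_{p+1},
$$

where $F$ runs over the forests with $m-1$ vertices.

This sum is a linear combination of basis words $u\,d\,v$, where $u$ is a single bracket of degree $p$ if $p>0$, and is empty if $p=0$. No such word belongs to $J_{p+1}$, and each one determines the triple $(u,d,v)$. Therefore, for every $d$,

$$
\sum_FP(\partial_{B_d(F)}X)\otimes Q(F)=0.
$$

Since $m-1<n$, the $Q(F)$ are linearly independent. Since $p<n$, the map $P$ is injective in degree $p$. So $\partial_tX=0$ for every tree $t$ with $m$ vertices. In characteristic zero this means that no such tree occurs in $X$, a contradiction. ∎

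The hypothesis on the characteristic is necessary when $\mathcal D\neq\emptyset$. In characteristic $q>0$, formula (5) gives $\iota(d^q)=0$ for $d\in\mathcal D$.

## 5. The forest expansion and the Bohnenblust–Spitzer identity

For completeness, we recover the companion results of [7]. The proof of (8) below is essentially the recursion used there, and I claim no novelty for it.

In a right pre-Lie algebra $L$, put $y\rhd x=-x\curvearrowleft y$. Given $x_1,\dots,x_n\in L$ and a word $w=i_0i_1\cdots i_r$ in $\{1,\dots,n\}$, set

$$
\ell(w)=(\cdots(x_{i_0}\rhd x_{i_1})\rhd\cdots)\rhd x_{i_r}.
$$

Write each $\sigma\in S_n$ as a word, and cut it before each left-to-right maximum. This gives a factorization $\sigma=w_1\cdots w_k$ into nonempty words, in which each $w_j$ begins with its largest letter and these first letters increase.

**Corollary 3.** *In $S(L)$,*

$$
x_1\cdots x_n=\sum_{\sigma\in S_n}\ell(w_1)*\cdots*\ell(w_k). \tag{8}
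$$

*For elements $x_1,\dots,x_n$ of any Rota–Baxter algebra $A$, with $\ell$ computed in $(A,\lhd)$,*

$$
\sum_{\sigma\in S_n}R\bigl(\cdots R(x_{\sigma(1)})x_{\sigma(2)}\cdots\bigr)x_{\sigma(n)}
=\sum_{\sigma\in S_n}\ell(w_1)\star\cdots\star\ell(w_k). \tag{9}
$$

**Proof.** Rewrite (2) as $Fy=F*y+\sum_iF_i\,(y\rhd x_i)$. Apply this with $y=x_n$. Apply it again to each term of the sum, with $y\rhd x_i$ in place of $y$, and continue until the sum is empty. The result is

$$
x_1\cdots x_n=\sum_w\Bigl(\prod_{j\notin w}x_j\Bigr)*\ell(w),
$$

where $w$ runs over the words that begin with $n$ and have no repeated letter. These are exactly the possible last blocks $w_k$. Induction on $n$, applied to the remaining product, gives (8).

For (9), apply Theorem 1 to (8), with $L=(A,\lhd)$ and $\bar x=x$. ∎

We have $\ell(i_0\cdots i_r)=(-1)^r\,x_{i_r}\curvearrowleft(\cdots(x_{i_1}\curvearrowleft x_{i_0})\cdots)$. So grouping the terms of (8) by the underlying sets of the blocks gives the signed partition formula [7, Theorem 2 and Proposition 3]. The same grouping in (9) gives [7, Corollary 10].

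Finally, fix block lengths $s_1,\dots,s_k$, and put $N_j=s_1+\dots+s_j$ and $N_0=0$. Choosing the blocks from last to first leaves $(N_j-1)!/N_{j-1}!$ choices for $w_j$. When all the $x_i$ are equal, the term of (9) with these block lengths therefore occurs $n!/(N_1\cdots N_k)$ times. This is the coefficient that [7] obtains from the inverse Dynkin map.
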